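\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Stability of one-relator groups with center]{A short proof of stability for one-relator groups with center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwin and Shulman proved that every one-relator group with non-trivial center is $II_1$-factor stable. We give a short proof. An arbitrarily small central twist reduces the problem to lifting unitaries of finite order. These are lifted independently of each other, and the relations are then restored one at a time by conjugation. Both steps come down to taking the logarithm of a unitary. With one extra rounding argument, the proof also gives matricial stability for all these groups.
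\end{abstract}

\maketitle

\section*{Introduction}

Suppose that some unitaries satisfy the defining relations of a group up to a small error. Can they be moved slightly so that the relations hold exactly? This depends on how errors are measured. For the single relation $xy=yx$ in matrices, the answer is no for the operator norm (\cite{Voiculescu}) and yes for the normalized Hilbert-Schmidt norm (\cite{Glebsky}).

Hadwin and Shulman \cite{HS} studied the question for the 2-norm given by a trace. A finitely presented group $\langle s_1,\ldots,s_p\;|\;r_1,\ldots,r_l\rangle$ is {\it $II_1$-factor stable} if to each $\epsilon>0$ there corresponds a $\delta>0$ with the following property: whenever unitaries $U_1,\ldots,U_p$ in a $II_1$-factor satisfy
\[
\max_j\|r_j(U_1,\ldots,U_p)-1\|_2\le\delta,
\]
the same factor contains unitaries $U_1',\ldots,U_p'$ which satisfy the relations exactly and have $\max_j\|U_j-U_j'\|_2\le\epsilon$. Using matrix algebras in place of $II_1$-factors gives {\it matricial stability}.

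The main theorem of \cite{HS} says that one-relator groups with non-trivial center are $II_1$-factor stable. Its proof treats separately the two families of presentations found by Pietrowski \cite{Pietrowski}. It cuts the algebras into blocks along spectral projections of a central element and rewrites the relations as linear systems of projections. It lifts these systems block by block, with control of the traces, and finally repairs the remaining generator by polar decomposition in each corner.

Here we prove the same theorem (Theorem \ref{main}) for both families at once, with no blocks, no systems of projections and no polar decompositions. First, we perturb the given representation so that a central element acquires finite order (Lemma \ref{twist}). After that, the center plays no further role. Second, we lift the generators without regard to the relations, keeping only their spectral distributions. Each relation is then restored by one application of Lemma \ref{conjugator}, whose proof is to average a logarithm. Apart from Pietrowski's presentations, on which \cite{HS} also relies, we use only the textbook facts listed in section 1.

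Several of the ideas have appeared before. Multiplying the generators by fractional powers of a central unitary, and choosing lifts with prescribed traces, are both taken from \cite{HS}. There the twist removes the central unitary altogether, and a discretized copy has to be put back afterwards; we twist by a small amount and put nothing back. Lemma \ref{limit} is a case of [\cite{HS0}, Lemma 2.2], and we include its proof. Correcting a representation by conjugation, one edge of a graph of finite groups at a time, is the method of Lazarovich and Levit \cite{LL} and of Gerasimova and Shchepin \cite{GS1} for virtually free groups. Lemma \ref{conjugator} is a qualitative form of the ``conjugator argument'' of \cite{GS2}, and its two ingredients, averaging and lifting through the exponential, are classical. Those papers deal with permutations and matrices, and we need none of their estimates.

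The argument also shows that all one-relator groups with non-trivial center are matricially stable (Theorem \ref{matricial}). This is stated in \cite{GS1, GS2} with a reference to \cite{HS}, where it is proved for the first of Pietrowski's families. For the whole class, Fournier-Facio and Willett \cite{FW} prove very flexible stability, in which the dimension is allowed to grow. The further results of \cite{HS} on the first family, concerning algebras of real rank zero and the RFD property, are not considered here.

\section{Preliminaries}

By a finite factor we mean a $II_1$-factor or a matrix algebra. Its unique tracial state is denoted by $\tau$, and $\|a\|_2=\tau(a^*a)^{1/2}$. We write $\mathcal U(\mathcal A)$ for the group of unitaries in $\mathcal A$.

Throughout, $\alpha$ is a free ultrafilter on $\mathbb N$, the algebras $\mathcal M_n$ are finite factors, and $\mathcal P=\prod_n\mathcal M_n$ is the $C^*$-algebra of norm-bounded sequences. The {\it tracial ultraproduct} is
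\[
\mathcal M=\mathcal P\big/\{(A_n)\;|\;\lim\nolimits_\alpha\|A_n\|_2=0\},
\]
and $q:\mathcal P\to\mathcal M$ is the quotient map. We use three standard facts.

\medskip

\noindent {\bf (F1)} $\mathcal M$ is a finite factor, with trace $\tau(q((A_n)))=\lim_\alpha\tau(A_n)$ (\cite{Sakai}).

\medskip

\noindent {\bf (F2)} Every unitary $v$ in a von Neumann algebra equals $e^{ih}$ for a self-adjoint $h$ in the algebra which has $\|h\|\le\pi$ and commutes with everything that commutes with $v$. (Apply the Borel function $\mathrm{Arg}$ to $v$.)

\medskip

Let $y$ be a unitary in a finite factor with $y^K=1$. Its {\it distribution} is the probability measure on the $K$-th roots of unity given by the traces of its spectral projections. It determines, and is determined by, the moments $\tau(y^r)$, $r\in\mathbb Z$.

\medskip

\noindent {\bf (F3)} In a finite factor, unitaries of finite order with the same distribution are unitarily conjugate. In a $II_1$-factor, every probability measure on the $K$-th roots of unity is a distribution. (Projections of equal trace are equivalent, and a projection in a $II_1$-factor has subprojections of every smaller trace; see \cite{Takesaki}, Chapter V.)

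\section{Stability for groups}

We work with the ultraproduct form of the definition, as in \cite{HS}.

\begin{definition}
A homomorphism $\theta:G\to\mathcal U(\mathcal M)$ is {\it liftable} if $\theta=q\circ\sigma$ for some homomorphism $\sigma=(\sigma_n):G\to\mathcal U(\mathcal P)$. The group $G$ is {\it $II_1$-factor stable} (respectively, {\it matricially stable}) if every such $\theta$ is liftable whenever all the $\mathcal M_n$ are $II_1$-factors (respectively, matrix algebras).
\end{definition}

For a finitely presented group this implies the $\epsilon$-$\delta$ statement of the Introduction. Indeed, if that statement fails for some $\epsilon$, then counterexamples for $\delta=1/n$, $n\in\mathbb N$, define a homomorphism into $\mathcal U(\mathcal M)$ which has no lift.

The following lemma will take care of all the relations.

\begin{lemma}\label{conjugator}
Let $X,Y\in\mathcal U(\mathcal P)$ be of finite order and conjugate in $\mathcal U(\mathcal P)$. If $v\in\mathcal U(\mathcal M)$ and $v\,q(X)\,v^*=q(Y)$, then there is $V\in\mathcal U(\mathcal P)$ with
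\[
q(V)=v,\qquad VXV^*=Y.
\]
In particular, taking $X=Y=1$, every unitary in $\mathcal M$ lifts to a unitary in $\mathcal P$.
\end{lemma}

\begin{proof}
Let $X^K=1$ and $TXT^*=Y$ with $T\in\mathcal U(\mathcal P)$. The unitary $q(T)^*v$ commutes with $q(X)$, so by (F2) it equals $e^{ih}$ with $h=h^*$ commuting with $q(X)$. Take a self-adjoint $H_0\in\mathcal P$ with $q(H_0)=h$ and put
\[
H=\frac1K\sum_{r=0}^{K-1}X^rH_0X^{-r}.
\]
Then $H$ is self-adjoint, commutes with $X$, and $q(H)=h$. So $V=Te^{iH}$ works.
\end{proof}

\begin{lemma}\label{limit}
Let $G$ be generated by a finite set $S$, and let $\theta,\theta_k:G\to\mathcal U(\mathcal M)$ be homomorphisms with $\|\theta_k(s)-\theta(s)\|_2\to0$ for all $s\in S$. If every $\theta_k$ is liftable, then so is $\theta$.
\end{lemma}

\begin{proof}
Write $\theta(s)=q((A_{s,n})_n)$ and put
\[
\delta_n=\inf_{\gamma}\,\max_{s\in S}\|\gamma(s)-A_{s,n}\|_2,
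\]
where $\gamma$ runs over all homomorphisms $G\to\mathcal U(\mathcal M_n)$. A lift of $\theta_k$ shows that $\lim_\alpha\delta_n\le\max_{s}\|\theta_k(s)-\theta(s)\|_2$. Hence $\lim_\alpha\delta_n=0$. Choose $\sigma_n$ attaining the infimum to within $1/n$. Then $(\sigma_n)$ lifts $\theta$ on $S$, and so on $G$.
\end{proof}

\section{One-relator groups with center}

Pietrowski \cite{Pietrowski} proved that a non-cyclic group with finitely many generators, one defining relator and non-trivial center has one of the presentations
\begin{equation}\label{case1}
G=\langle x_1,\ldots,x_m\;|\;x_j^{a_j}=x_{j+1}^{b_j}\ \ (1\le j<m)\rangle,
\end{equation}
\begin{equation}\label{case2}
G=\langle u,x_1,\ldots,x_m\;|\;ux_1u^{-1}=x_m,\ \ x_j^{a_j}=x_{j+1}^{b_j}\ \ (1\le j<m)\rangle.
\end{equation}
Here $m\ge1$, the $a_j,b_j$ are positive integers, and in (\ref{case2}) one has $a_1\cdots a_{m-1}=b_1\cdots b_{m-1}$. His further restrictions on the exponents will not be needed. The group $\mathbb Z$ is (\ref{case1}) with $m=1$. Below, statements involving $u$ apply only to (\ref{case2}).

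\subsection{Reduction to unitaries of finite order}

\begin{lemma}\label{twist}
Let $G$ be as in (\ref{case1}) or (\ref{case2}). Every homomorphism $\theta:G\to\mathcal U(\mathcal M)$ is a pointwise norm limit of homomorphisms $\theta_k:G\to\mathcal U(\mathcal M)$ for which $\theta_k(x_1),\ldots,\theta_k(x_m)$ have finite order.
\end{lemma}

\begin{proof}
Put $N_j=b_1\cdots b_{j-1}a_j\cdots a_{m-1}$. Then $N_j/a_j=N_{j+1}/b_j$ is an integer for $j<m$, and $N_1=N_m$ in case (\ref{case2}). Therefore
\[
z:=x_1^{N_1}=x_2^{N_2}=\ldots=x_m^{N_m}
\]
commutes with each $x_j$, and $uzu^{-1}=x_m^{N_1}=z$. So $z$ is central. The same equalities between the $N_j$ show that $\varphi(x_j)=1/N_j$, $\varphi(u)=0$ defines a homomorphism $\varphi:G\to\mathbb R$, and $\varphi(z)=1$.

By (F2), $\theta(z)^k=e^{ih_k}$, where $h_k=h_k^*$ commutes with $\theta(G)$ and $\|h_k\|\le\pi$. Hence
\[
\theta_k(g)=\theta(g)\,e^{-i\varphi(g)h_k/k}
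\]
is a homomorphism, and $\|\theta_k(g)-\theta(g)\|\le\pi|\varphi(g)|/k$. Finally,
\[
\theta_k(x_j)^{kN_j}=\theta_k(z^k)=\theta(z)^ke^{-ih_k}=1.\qedhere
\]
\end{proof}

\subsection{$II_1$-factor stability}

\begin{theorem}[Hadwin-Shulman]\label{main}
Every one-relator group with non-trivial center is $II_1$-factor stable.
\end{theorem}

\begin{proof}
Let the $\mathcal M_n$ be $II_1$-factors, let $\theta:G\to\mathcal U(\mathcal M)$ be a homomorphism, and put $y_j=\theta(x_j)$. If $G$ is as in (\ref{case1}) or (\ref{case2}), then by Lemmas \ref{limit} and \ref{twist} we may assume that $y_1^K=\ldots=y_m^K=1$ for some $K\ge 1$. Otherwise $G=\langle x_1\;|\;x_1^K=1\rangle$ is finite cyclic; we then take $m=1$, and STEP 1 alone gives the lift.

\medskip

\textbf{STEP 1}: Lifting the $y_j$ separately.

\medskip

By (F3) we can choose $D_j\in\mathcal U(\mathcal P)$ with $D_j^K=1$, all of whose coordinates have the distribution of $y_j$. Then:
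\begin{itemize}
\item[(a)] $q(D_j)$ has the same distribution as $y_j$;
\item[(b)] $D_j^{a_j}$ is conjugate to $D_{j+1}^{b_j}$ in $\mathcal U(\mathcal P)$ for each $j<m$, and in case (\ref{case2}) $D_1$ is conjugate to $D_m$.
\end{itemize}
For (a), compare moments. For (b), apply (F3) in each coordinate: the distributions agree because $y_j^{a_j}=y_{j+1}^{b_j}$ and $\theta(u)y_1\theta(u)^*=y_m$.

By (a), (F1) and (F3), $y_j=w_jq(D_j)w_j^*$ for some $w_j\in\mathcal U(\mathcal M)$. Lift $w_j$ to a unitary $W_j$ by Lemma \ref{conjugator} and put $X_j=W_jD_jW_j^*$. Then $q(X_j)=y_j$, $X_j^K=1$, and the $X_j$ satisfy (b).

\medskip

\textbf{STEP 2}: Restoring the relations.

\medskip

Do the following for $j=1,\ldots,m-1$ in turn. The unitaries $X_{j+1}^{b_j}$ and $X_j^{a_j}$ are conjugate and have the same image under $q$. So Lemma \ref{conjugator}, with $v=1$, gives $V\in\mathcal U(\mathcal P)$ such that
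\[
q(V)=1,\qquad VX_{j+1}^{b_j}V^*=X_j^{a_j}.
\]
Replace $X_{j+1}$ by $VX_{j+1}V^*$. Now $X_j^{a_j}=X_{j+1}^{b_j}$. The replacement changes neither the image nor the conjugacy class of $X_{j+1}$, and the relations obtained earlier do not involve $X_{j+1}$.

In case (\ref{case2}), apply Lemma \ref{conjugator} once more, to $X_1$, $X_m$ and $v=\theta(u)$. It gives a unitary lift $U$ of $\theta(u)$ with $UX_1U^*=X_m$. All the relations now hold, so $x_j\mapsto X_j$, $u\mapsto U$ defines a lift of $\theta$.
\end{proof}

\subsection{Matricial stability}

This subsection is not needed for Theorem \ref{main}. In the proof above, the type of the factors $\mathcal M_n$ mattered only in finding $D_j$ with properties (a) and (b). In matrix algebras the distributions have to be rounded. We do this as in \cite{LL, GS1}, by passing to an integer solution of the linear constraints and padding with the trivial representation.

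\begin{theorem}\label{matricial}
Every one-relator group with non-trivial center is matricially stable.
\end{theorem}

\begin{proof}
Let $\mathcal M_n=M_{d_n}(\mathbb C)$ and let $\theta:G\to\mathcal U(\mathcal M)$ be a homomorphism. If $d_n=d$ on some $E\in\alpha$, then taking limits along $\alpha$ identifies $\mathcal M$ with $M_d(\mathbb C)$. A lift is then given by $\theta$ itself on $E$ and the trivial representation elsewhere. So let $\lim_\alpha d_n=\infty$. As before, we may assume that $y_j^K=1$, and it is enough to find $D_j\in\mathcal U(\mathcal P)$ with $D_j^K=1$ satisfying (a) and (b).

Let $\Delta\subset\mathbb R^{mK}$ be the set of $m$-tuples $(\nu_1,\ldots,\nu_m)$ of probability measures on the $K$-th roots of unity with the following properties: for $j<m$ the image of $\nu_j$ under $\lambda\mapsto\lambda^{a_j}$ equals the image of $\nu_{j+1}$ under $\lambda\mapsto\lambda^{b_j}$, and in case (\ref{case2}) $\nu_1=\nu_m$. It contains the tuple $\mu$ of distributions of the $y_j$, and also the tuple $\omega$ of point masses at $1$.

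The set $\Delta$ is a polytope defined by linear equations and inequalities with integer coefficients. So its vertices $\xi_1,\ldots,\xi_p$ have rational coordinates, with a common denominator $r$. Write $\mu=\sum_lt_l\xi_l$ as a convex combination. For $d\in\mathbb N$ put $c_l=r\lfloor t_ld/r\rfloor$ and
\[
\nu^{(d)}=\frac1d\Big(\sum_lc_l\xi_l+\Big(d-\sum_lc_l\Big)\omega\Big).
\]
Then $\nu^{(d)}\in\Delta$, the coordinates of $d\nu^{(d)}$ are integers, and $\nu^{(d)}\to\mu$ as $d\to\infty$. Let the $n$-th coordinate of $D_j$ be a diagonal $d_n\times d_n$ matrix with distribution $\nu_j^{(d_n)}$. Then (a) holds because $\lim_\alpha\nu^{(d_n)}=\mu$, and (b) holds by (F3) because $\nu^{(d_n)}\in\Delta$.
\end{proof}

\noindent {\bf Remark.} A factor with a tracial state is either a $II_1$-factor or a matrix algebra, and an ultrafilter concentrates on the indices of one of these two kinds. Theorems \ref{main} and \ref{matricial} together therefore show that one-relator groups with non-trivial center are $W^*$-factor stable in the sense of \cite{HS}.

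\begin{thebibliography}{99}

\bibitem{FW} F. Fournier-Facio and R. Willett, {\it The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.

\bibitem{GS1} M. Gerasimova and K. Shchepin, {\it Virtually free groups are $p$-Schatten stable}, arXiv:2107.10032.

\bibitem{GS2} M. Gerasimova and K. Shchepin, {\it Stability of amalgamated free products and HNN extensions}, arXiv:2305.08720.

\bibitem{Glebsky} L. Glebsky, {\it Almost commuting matrices with respect to normalized Hilbert-Schmidt norm}, arXiv:1002.3082.

\bibitem{HS0} D. Hadwin and T. Shulman, {\it Tracial stability for $C^*$-algebras}, Integral Equations Operator Theory {\bf 90} (2018).

\bibitem{HS} D. Hadwin and T. Shulman, {\it Stability of group relations under small Hilbert-Schmidt perturbations}, J. Funct. Anal. {\bf 275} (2018), 761--792; arXiv:1706.08405.

\bibitem{LL} N. Lazarovich and A. Levit, {\it Virtually free groups are stable in permutations}, arXiv:2103.05583.

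\bibitem{Pietrowski} A. Pietrowski, {\it The isomorphism problem for one-relator groups with non-trivial centre}, Math. Z. {\bf 136} (1974), 95--106.

\bibitem{Sakai} S. Sakai, {\it The theory of $W^*$-algebras}, lecture notes, Yale University, 1962.

\bibitem{Takesaki} M. Takesaki, {\it Theory of operator algebras I}, Springer, 1979.

\bibitem{Voiculescu} D. Voiculescu, {\it Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) {\bf 45} (1983), 429--431.

\end{thebibliography}

\end{document}
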